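\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that almost all points are polar for systems of
nonlinear stochastic heat equations in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u(t,x)\in\IR^d$, $t>0$, $x\in\IR$, solve the system
\begin{equation*}
\frac{\partial}{\partial t}u(t,x)=\frac{\partial^2}{\partial x^2}u(t,x)
+\sigma(u(t,x))\dot W(t,x),
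\end{equation*}
where $\dot W$ is a $d$-dimensional space-time white noise and $\sigma$ is
bounded and Lipschitz. Dalang, Mueller and Xiao proved that for $d\geq6$ the
range of $u$ has $6$-dimensional Hausdorff measure zero, so that almost every
point of $\IR^d$ is polar. We give a short, self-contained proof of their
theorem, based on one moment bound and the Borel--Cantelli lemma.
\end{abstract}

\section{Introduction}

A point $z\in\IR^d$ is called polar for an $\IR^d$-valued random field
$(X(p),\,p\in T)$ when
\begin{equation*}
P\{X(p)=z\text{ for some }p\in T\}=0.
\end{equation*}
Many families of random fields have a critical dimension $d_c$, below which
points are hit and above which they are polar. The case $d=d_c$ is delicate,
because covering $T$ by cells of a single size then gives a bound that does not
tend to zero with the size of the cells.

This paper concerns the system
\begin{equation}\label{eq:she}
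\frac{\partial}{\partial t}u(t,x)=\frac{\partial^2}{\partial x^2}u(t,x)
+\sigma(u(t,x))\dot W(t,x),\qquad u(0,x)=u_0(x),
\end{equation}
with $t>0$ and $x\in\IR$. For additive noise, Mueller and Tribe \cite{MT} found
that $d_c=6$ and that points are polar in this dimension. Dalang, Khoshnevisan
and Nualart \cite{DKN} obtained the same value of $d_c$ for smooth, uniformly
elliptic $\sigma$ on a bounded interval, leaving the case $d=6$ open.

For Gaussian fields, critical dimensions are usually treated by the method of
Talagrand \cite{T}, which uses cells of many sizes, chosen where the field
oscillates unusually little. It was extended to a large class of Gaussian fields
in \cite{DMX17}; see \cite{HLX} for recent developments. Dalang, Mueller and Xiao
\cite{DMX} carried the method over to \eqref{eq:she} and proved Theorem
\ref{thm:main} below. Their proof combines three stopping times, a five-term
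local decomposition, exponential chaining bounds and a quantitative Gaussian
estimate from \cite{DMX17}. The later preprint \cite{LX}, which addresses
polarity of every point for smooth, uniformly elliptic $\sigma$, takes its
oscillation estimates from \cite{DMX}.

Our purpose is to prove the theorem of \cite{DMX} without these tools. In
Talagrand's covering, the cells left over after the good ones have been chosen
are controlled by a uniform modulus of continuity. This costs a logarithmic
factor, so the leftover area must tend to zero at a definite rate, and every
earlier step must be quantitative. We instead bound the \emph{expected}
contribution of the leftover cells by the Cauchy--Schwarz inequality. No
logarithm appears, and it is enough to know that at each fixed point $a$,
\begin{equation}\label{eq:flat-intro}
\liminf_{n\to\infty}\,2^n\osc_{R_{2^{-n}}(a)}(u)=0\qquad\text{a.s.},
\end{equation}
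where $R_r(a)$ is the rectangle with center $a$ and sides $2r^4$ and $2r^2$.
Since no rate is required, \eqref{eq:flat-intro} can be proved along a sequence
of scales as sparse as we like. Along such a sequence, the rescaled increments of
$u$ are bounded matrices times \emph{independent} Gaussian fields, up to an
error that vanishes by dominated convergence.

The ingredients have well-known antecedents. The covering by good and leftover
cells, and the extraction of independent pieces at separated scales, come from
\cite{T,DMX17,DMX}. Freezing the coefficient $\sigma(u)$ is the local
linearization used in \cite{KSXZ,FKM,DMX}. Statement \eqref{eq:flat-intro} is a
weak form of Chung's law of the iterated logarithm; see \cite{Chen,KKM} for sharp
laws for scalar equations. Lemma \ref{lem:ball} is the classical symmetrization
argument showing that a centered Gaussian measure charges every ball around the
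origin. The use of a higher moment on the leftover cells is analogous to the
proof that $W^{1,p}$ maps of $\IR^n$ with $p>n$ preserve null sets \cite{MM}.
What is new here is the way these ideas are combined so that no rates are needed.

\section{Setup and main theorem}

Let $\dot W=(\dot W_1,\dots,\dot W_d)$ consist of $d$ independent space-time
white noises on $\IR_+\times\IR$, with completed natural filtration $(\cF_t)$.
We write $|\cdot|$ for the Euclidean norm of a vector or of a matrix. The
hypotheses are those of \cite{DMX}.

\begin{assumption}\label{assump}
The function $\sigma:\IR^d\to\IR^{d\times d}$ is Lipschitz continuous, with
$\sigma_1:=\sup_{z}|\sigma(z)|<\infty$. The function $u_0:\IR\to\IR^d$ is Borel
and bounded.
\end{assumption}

Set $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ for $t>0$, and $G(t,x)=0$ for
$t\leq0$. The letters $a,p,q,w$ denote space-time points. We call a predictable
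$\IR^{d\times d}$-valued field $\psi$ an \emph{integrand bounded by $M$} if
$|\psi|\leq M$ everywhere. We extend it by $0$ to times $t\leq0$, and put
\begin{equation*}
N^\psi(p)=\int G(p-w)\,\psi(w)\,W(dw),\qquad p\in\IR^2.
\end{equation*}
Under Assumption \ref{assump}, equation \eqref{eq:she} has a unique mild
solution, with a version that is continuous on $]0,\infty[\,\times\IR$ (see
\cite[Chapter 3]{Walsh} and \cite[Section 2]{DKN}). Thus $u$ is a continuous
adapted field such that, for each $p\in\,]0,\infty[\,\times\IR$, a.s.,
\begin{equation}\label{eq:mild}
u(p)=I(p)+N^\phi(p),\qquad\text{where }\ \phi=\sigma(u),\quad
I(t,x)=\int_\IR G(t,x-y)u_0(y)\,dy.
\end{equation}
The function $I$ is smooth on $]0,\infty[\,\times\IR$, and $\phi$ is an integrand
bounded by $\sigma_1$. Let $\cH^6$ denote $6$-dimensional Hausdorff measure on
$\IR^d$.

\begin{theorem}[{\cite[Theorem 2.2]{DMX}}]\label{thm:main}
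Let $d\geq6$. Under Assumption \ref{assump},
\begin{equation*}
\cH^6\big(u(]0,\infty[\,\times\IR)\big)=0\qquad\text{a.s.}
\end{equation*}
Consequently, Lebesgue-almost every $z\in\IR^d$ is polar for $u$.
\end{theorem}

The proof is completed in Section \ref{sec:cover}.

\begin{remark}
The argument uses only that $\phi$ is bounded, adapted and continuous, so it
applies to $I+N^\phi$ for any such $\phi$. Being qualitative, it does not recover
the bounds involving the gauge $r^6\log\log(1/r)$ that appear as intermediate
steps in \cite{DMX}. Like \cite{DMX}, it does not decide whether a given point is
polar.
\end{remark}

\section{Local decomposition of the solution}\label{sec:local}

Let $K=[-1,1]^2$. For $r>0$ and $a\in\IR^2$, set
\begin{equation*}
\delta_r(t,x)=(r^4t,\,r^2x),\qquad R_r(a)=a+\delta_rK.
\end{equation*}
The oscillation $\osc_R(f)$ of a function $f$ on a set $R$ is the diameter of
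$f(R)$. For $f:K\to\IR^d$, put
\begin{equation*}
\|f\|=\sup_{p\in K}|f(p)|,\qquad
[f]=\sup_{p\neq q}\frac{|f(p)-f(q)|}{|p-q|^{1/13}}.
\end{equation*}
If $f(0)=0$, then $\|f\|\leq2[f]$. Constants denoted by $C$ may change from line
to line.

We use two textbook facts. The first is It\^o's isometry together with
Burkholder's inequality \cite[Chapter 2]{Walsh}: if $h\in L^2(\IR^2)$ is
deterministic and $\psi$ is an integrand bounded by $M$, then
\begin{equation}\label{eq:bdg}
E\Big|\int h\psi\,dW\Big|^2=\int h(w)^2\,E|\psi(w)|^2\,dw,\qquad
E\Big|\int h\psi\,dW\Big|^{12}\leq CM^{12}\|h\|_{L^2}^{12}.
\end{equation}
The second is Kolmogorov's continuity theorem \cite[Theorem I.2.1 and its
proof]{RY}: if a field $X$ on $K$ satisfies $E|X(p)-X(q)|^{12}\leq B|p-q|^3$ for
all $p,q$, then it has a continuous version, and $E([X]^{12})\leq CB$ with $C$
independent of $X$. (The theorem allows any H\"older exponent below $(3-2)/12$.)

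\subsection{Moments of rescaled increments}

For $p\in\IR^2$, let $g_p(w)=G(p-w)-G(-w)$. The following estimate is standard.

\begin{lemma}\label{lem:kernel}
If $p-q=(t,x)$, then $\|g_p-g_q\|_{L^2(\IR^2)}^2\leq|t|^{1/2}+|x|$.
\end{lemma}

\begin{proof}
By symmetry and translation, we may assume that $t\geq0$ and $q=0$, so that
$g_q=0$. Apply Plancherel's theorem in the space variable, and integrate
separately over times in $[0,t]$ and negative times. This gives
\begin{align*}
\|g_p\|_{L^2}^2
&=\frac1{2\pi}\int_\IR
\frac{(1-e^{-2t\xi^2})+|e^{ix\xi-t\xi^2}-1|^2}{2\xi^2}\,d\xi
=\frac1{2\pi}\int_\IR\frac{1-e^{-t\xi^2}\cos(x\xi)}{\xi^2}\,d\xi\\
&\leq\frac1{2\pi}\int_\IR\frac{(1-e^{-t\xi^2})+(1-\cos(x\xi))}{\xi^2}\,d\xi
=\sqrt{\frac t\pi}+\frac{|x|}2.\qedhere
\end{align*}
\end{proof}

For an integrand $\psi$, $a\in\IR^2$ and $r>0$, define
\begin{equation*}
Z^\psi_{a,r}(p)=r^{-1}\big(N^\psi(a+\delta_rp)-N^\psi(a)\big),\qquad p\in K.
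\end{equation*}

\begin{lemma}\label{lem:moment}
Let $\psi$ be an integrand bounded by $M$. Then
\begin{equation}\label{eq:iso}
E|Z^\psi_{a,r}(p)|^2=\int_{\IR^2}g_p(w)^2\,E|\psi(a+\delta_rw)|^2\,dw,
\qquad p\in K.
\end{equation}
Moreover, $Z^\psi_{a,r}$ has a continuous version, which we always use, and for a
constant $C$ depending only on $d$,
\begin{equation}\label{eq:holder}
E\big([Z^\psi_{a,r}]^{12}\big)\leq CM^{12}.
\end{equation}
\end{lemma}

\begin{proof}
For $p,q\in K$, we have $Z^\psi_{a,r}(p)-Z^\psi_{a,r}(q)=\int h\psi\,dW$, where
\begin{equation*}
h(w)=r^{-1}\big(G(a+\delta_rp-w)-G(a+\delta_rq-w)\big).
\end{equation*}
Since $G(\delta_rw)=r^{-2}G(w)$, we have
$h(a+\delta_rw)=r^{-3}(g_p-g_q)(w)$. The map $\delta_r$ has Jacobian $r^6$, so
the first part of \eqref{eq:bdg}, with $q=0$, gives \eqref{eq:iso}. The same
change of variables and Lemma \ref{lem:kernel} give
\begin{equation*}
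\|h\|_{L^2}^2=\|g_p-g_q\|_{L^2}^2\leq3|p-q|^{1/2}.
\end{equation*}
Hence $E|Z^\psi_{a,r}(p)-Z^\psi_{a,r}(q)|^{12}\leq CM^{12}|p-q|^3$ by
\eqref{eq:bdg}, and Kolmogorov's theorem applies.
\end{proof}

Let $R\subset\,]0,\infty[\,\times\IR$ be a compact rectangle. The function $I$ is
Lipschitz on $R$, and $R_r(a)$ has diameter at most $3r^2$ when $r\leq1$. So by
\eqref{eq:mild}, there is a constant $C_R$ such that for each $a\in R$ and
$r\in\,]0,1]$,
\begin{equation}\label{eq:osc}
r^{-1}\osc_{R\cap R_r(a)}(u)\leq C_R\,r+2\|Z^\phi_{a,r}\|\qquad\text{a.s.}
\end{equation}

\subsection{The Gaussian term and the error}\label{sec:gauss}

Fix $a=(t,x)$ with $t>0$. For $0<r<\min(t,1)$, let
\begin{equation*}
S_r=\{(s,y):r^8<|s-t|<r\},\qquad A_r=\sigma(u(t-r,x)).
\end{equation*}
The matrix $A_r$ is $\cF_{t-r}$-measurable, and $S_r$ lies after time $t-r$.
Therefore $\psi_r=\phi-A_r1_{S_r}$ is an integrand bounded by $2\sigma_1$, and
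$A_r$ can be taken out of stochastic integrals over $S_r$. With $\mathrm{Id}$ the
identity matrix, we obtain, a.s.\ on all of $K$,
\begin{equation}\label{eq:decomp}
Z^\phi_{a,r}=A_rV_r+D_r,\qquad\text{where}\quad
V_r=Z_{a,r}^{1_{S_r}\mathrm{Id}},\quad D_r=Z_{a,r}^{\psi_r}.
\end{equation}
Here $V_r$ is a centered Gaussian field that depends only on the noise in $S_r$.

\begin{lemma}\label{lem:error}
We have $E\|D_r\|\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $w=(s,y)$ with $s\neq0$. For small $r$, we have $r^4<|s|<r^{-3}$, which means
that $a+\delta_rw\in S_r$. By the continuity of $\sigma(u)$ at $a$, a.s.,
\begin{equation*}
\psi_r(a+\delta_rw)=\sigma(u(a+\delta_rw))-\sigma(u(t-r,x))\longrightarrow0
\qquad\text{as }r\downarrow0.
\end{equation*}
Since $|\psi_r|\leq2\sigma_1$ and $g_p\in L^2(\IR^2)$, dominated convergence in
\eqref{eq:iso} shows that $E|D_r(p)|^2\to0$ for each $p\in K$.

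Given $\eta>0$, choose a finite set $F\subset K$ such that every point of $K$ is
within distance $\eta$ of $F$. Then
\begin{equation*}
\|D_r\|\leq\sum_{p\in F}|D_r(p)|+\eta^{1/13}[D_r].
\end{equation*}
By \eqref{eq:holder}, $\limsup_{r\downarrow0}E\|D_r\|\leq C\sigma_1\eta^{1/13}$,
and $\eta$ is arbitrary.
\end{proof}

\section{Rectangles with small oscillation}

We keep the notation of Section \ref{sec:gauss}.

\begin{lemma}\label{lem:ball}
For each $\eps>0$, we have $\inf_rP\{\|V_r\|\leq\eps\}>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder} and Markov's inequality, there is a constant $L$ such that
each $V_r$ belongs to the set $\{f:f(0)=0,\ [f]\leq L\}$ with probability at
least $1/2$. By the Arzel\`a--Ascoli theorem, this set is covered by finitely
many balls of radius $\eps/2$ for the norm $\|\cdot\|$, say $m$ of them. For each
$r$, one of these balls contains $V_r$ with probability at least $1/(2m)$. If
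$V_r'$ is an independent copy of $V_r$, it follows that
\begin{equation*}
P\{\|V_r-V_r'\|\leq\eps\}\geq(2m)^{-2}.
\end{equation*}
As $V_r$ is centered Gaussian, $V_r-V_r'$ has the law of $\sqrt2\,V_r$. Hence
$P\{\|V_r\|\leq\eps\}\geq(2m)^{-2}$.
\end{proof}

\begin{prop}\label{prop:flat}
For each $a\in\,]0,\infty[\,\times\IR$,
\begin{equation*}
\liminf_{n\to\infty}\,2^n\osc_{R_{2^{-n}}(a)}(u)=0\qquad\text{a.s.}
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:error}, we can choose deterministic numbers
$r_k=2^{-n_k}<\min(t,1)$, with $n_k$ integers, such that
\begin{equation*}
r_{k+1}\leq r_k^8\qquad\text{and}\qquad E\|D_{r_k}\|\leq2^{-k}.
\end{equation*}
The second condition implies that $\|D_{r_k}\|\to0$ a.s. The first makes the sets
$S_{r_k}$ disjoint, so the fields $V_{r_k}$ are independent. By Lemma
\ref{lem:ball} and the second Borel--Cantelli lemma, for each $\eps>0$, a.s.,
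$\|V_{r_k}\|\leq\eps$ for infinitely many $k$. Thus $\liminf_k\|V_{r_k}\|=0$ a.s.

Apply \eqref{eq:osc} to a rectangle $R$ that contains $a$ in its interior.
Together with \eqref{eq:decomp}, it shows that a.s., for all large $k$,
\begin{equation*}
r_k^{-1}\osc_{R_{r_k}(a)}(u)
\leq C_R\,r_k+2\sigma_1\|V_{r_k}\|+2\|D_{r_k}\|.
\end{equation*}
The lower limit of the right-hand side is $0$ a.s.
\end{proof}

\section{Polarity of almost all points for $d\geq6$}\label{sec:cover}

Fix $t_0>0$ and $x_0\in\IR$, and let $R_0=[t_0,t_0+1[\,\times[x_0,x_0+1[$. For
each $n\geq0$, partition $R_0$ into $2^{6n}$ half-open rectangles with sides
$2^{-4n}$ and $2^{-2n}$. These partitions are nested. For $a\in R_0$, let
$Q_n(a)$ be the rectangle of order $n$ that contains $a$, and put
\begin{equation*}
Y_n(a)=2^n\osc_{Q_n(a)}(u).
\end{equation*}
Since $Q_n(a)\subset R_0\cap R_{2^{-n}}(a)$, the bounds \eqref{eq:osc} and
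\eqref{eq:holder} give
\begin{equation}\label{eq:Y1}
\sup_{n\geq0}\,\sup_{a\in R_0}E\big(Y_n(a)^{12}\big)<\infty,
\end{equation}
and Proposition \ref{prop:flat} gives, for each $a\in R_0$,
\begin{equation}\label{eq:Y2}
\inf_{n\geq0}Y_n(a)=0\qquad\text{a.s.}
\end{equation}

\begin{prop}\label{prop:null}
Almost surely, $\cH^6(u(R_0))=0$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and an integer $m\geq1$. For $a\in R_0$, consider the event
\begin{equation*}
B_m(a)=\{Y_n(a)>\eps\text{ for all }n\leq m\}.
\end{equation*}
On $B_m(a)$, set $\nu(a)=m$. Otherwise, let $\nu(a)$ be the first $n$ with
$Y_n(a)\leq\eps$. Whether $\nu(a)=n$ depends on $a$ only through $Q_n(a)$.
Therefore the rectangles $Q_{\nu(a)}(a)$, $a\in R_0$, form a finite random
partition $\cP$ of $R_0$, and $\nu$ is constant on each of them. A rectangle of
order $n$ has area $2^{-6n}$, so
\begin{equation*}
\Sigma:=\sum_{Q\in\cP}\big(\osc_Q(u)\big)^6
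=\int_{R_0}Y_{\nu(a)}(a)^6\,da
\leq\eps^6+\int_{R_0}Y_m(a)^6\,1_{B_m(a)}\,da.
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:Y1},
\begin{equation*}
E(\Sigma)\leq\eps^6+C\int_{R_0}P(B_m(a))^{1/2}\,da,
\end{equation*}
where $C$ does not depend on $m$. By \eqref{eq:Y2}, $P(B_m(a))\to0$ as
$m\to\infty$ for each $a$, so the last integral tends to $0$ by bounded
convergence.

For each $j\geq1$, we can thus choose $\eps$, and then $m$, so that the resulting
partition $\cP_j$ and sum $\Sigma_j$ satisfy $E(\Sigma_j)\leq2^{-j}$. Then
$\Sigma_j\to0$ a.s. The sets $u(Q)$, $Q\in\cP_j$, cover $u(R_0)$. The sixth
powers of their diameters add up to $\Sigma_j$, and in particular each diameter
is at most $\Sigma_j^{1/6}$. Hence $\cH^6(u(R_0))=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Countably many rectangles of the form $R_0$ cover $]0,\infty[\,\times\IR$, so
Proposition \ref{prop:null} shows that the range $U=u(]0,\infty[\,\times\IR)$
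satisfies $\cH^6(U)=0$ a.s. For $d\geq6$, a set of diameter $\rho\leq1$ has outer
Lebesgue measure at most $2^d\rho^6$. Hence the Lebesgue measure $\lambda_d(U)$
is $0$ a.s.

For every compact rectangle $R\subset\,]0,\infty[\,\times\IR$, the map
$(\omega,z)\mapsto\operatorname{dist}(z,u(R))$ is measurable, by the continuity
of $u$. So $\{(\omega,z):z\in U\}$ is measurable, and by Fubini's theorem,
\begin{equation*}
\int_{\IR^d}P\{z\in U\}\,dz=E\big(\lambda_d(U)\big)=0.
\end{equation*}
Thus $P\{z\in U\}=0$ for almost every $z\in\IR^d$.
\end{proof}

\end{document}
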